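# Lattice Bruhat intervals are polytopal: a proof by pyramids and vertex cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Gui proved that, in any Coxeter group, a Bruhat interval that is a lattice is the face lattice of a convex polytope. We give an elementary proof by induction on the length of the top element. Each step keeps the polytope, takes a pyramid over it, or cuts off one vertex. The proof uses only textbook facts about Coxeter groups and polytopes.

## 1. Introduction

A *2-crown* is a Bruhat interval of length three with two atoms and two coatoms, that is, a copy of the Bruhat order of $S_3$. An interval is *crown-free* if none of its subintervals is a 2-crown. The two atoms of a 2-crown have no join, so an interval that is a lattice is crown-free.

**Theorem 1.** *Let $x<y$ in the Bruhat order of any Coxeter system $(W,S)$. If $[x,y]$ is crown-free, in particular if it is a lattice, then it is isomorphic to the face lattice of a convex polytope of dimension $\ell(y)-\ell(x)-1$.*

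Face lattices include the empty face and the whole polytope.

**Previous work.** Bossinger, Gorsky and Simental [BGS, Theorem 1.8] proved this for finite Weyl groups using toric Richardson varieties, building on work of Gorsky, Kim and Sherman-Bennett in type A [GKS]. They note that the equivalence of "crown-free", "lattice" and "polytopal" is contained in unpublished work of Dyer, which I have not seen. Li [Li] proves a related polytopality theorem for subword complexes.

The only available proof I know for lattice intervals in all Coxeter groups is that of Gao and Gui [GG, Theorem 1.1]. They construct a polytope from sections on the Bruhat graph (see also [Pa]). Its dimension comes from Dyer's formula for the dimension of the space of sections [D4] and Brenti's criterion on $R$-polynomials [Br]. Their main step is a global positivity lemma. Its proof uses shellability by reflection orders [D2], reflection subgroups [D1], connectivity of maximal chains under flips, Newman's confluence lemma and a perturbation argument.

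**What is new.** The contribution is a proof that needs none of these tools. We keep the polytope of [GG], up to conventions, and build it along the recursion by which Reading [Re, Section 5] reproved that Bruhat intervals are PL spheres. Reading's operations are pyramids, vertex shavings and combinatorial "zippings".

The new observation is that, for crown-free intervals, the only nontrivial step of the recursion is a single cut by a hyperplane. Convexity is therefore inherited, and global positivity is replaced by a sign check on three roots, equation (3) below. The dimension formula comes out of the same induction, as does Dyer's unpublished result that crown-free intervals are lattices.

## 2. Standard facts

We use the following facts from [BB, Chapters 1, 2 and 4]. For polytopes, see [Z, Chapter 2]. Every interval lies in a finitely generated parabolic subgroup, so we assume that $S$ is finite.

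**Bruhat order.** The order is graded by $\ell$. Every interval of length two has four elements and is called a *diamond*.

Fix $s\in S$. Call $w$ *low* if $w<sw$ and *high* otherwise. Call $\{w,sw\}$ a *pair*, and write $\underline w<\overline w$ for its two elements. The *lifting property* says that $w\mapsto\underline w$ and $w\mapsto\overline w$ preserve order. We use the following immediate consequences freely. Let $x\le y$ be low.

- A high element above $x$ is above $sx$, and a low element below $sy$ is below $y$. In particular, $sx$ is the only high element covering $x$.
- The interval $[x,sy]$ is the union of the pairs $\{z,sz\}$ with $z\in[x,y]$ low. Its low elements lie in $[x,y]$ and its high elements lie in $[sx,sy]$.

**Roots.** Let $V$ be the standard geometric representation of $W$, enlarged if necessary so that its symmetric bilinear form is nondegenerate. The simple roots are linearly independent. Roots $\beta$ are unit vectors, with reflections $s_\beta\xi=\xi-2(\xi,\beta)\beta$. Each root is either *positive*, meaning a nonnegative combination of simple roots, or the negative of a positive root. For $\beta>0$, we have $w<s_\beta w$ if and only if $w^{-1}\beta>0$.

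The *label* of a cover $u\lessdot v$ is the positive root $\beta$ with $v=s_\beta u$. Two different covers with a common endpoint have different labels, which are therefore linearly independent. We write $\alpha$ for the simple root of $s$.

## 3. The polytope and four lemmas

Choose $\rho\in V$ whose inner product with every simple root is $-1$. For a cover $u\lessdot v$ with label $\beta$, the vector
$$v\rho-u\rho=-2(\rho,u^{-1}\beta)\,\beta$$
is a positive multiple of $\beta$.

A *drawing* of an interval $I$ is a map $f:I\to V$ that draws each cover parallel to its label. That is, for every $u\lessdot v$ in $I$,
$$f(v)-f(u)=\lambda_{u,v}(f)\,(v\rho-u\rho)$$
for some real number $\lambda_{u,v}(f)$. Let $D(I)$ be the vector space of drawings modulo constant maps. Each $\lambda_{u,v}$ is a point of the dual space $D(I)^*$. For $z\in[x,y]$, put
$$F_z=\operatorname{conv}\{\lambda_{x,a}:x\lessdot a\le z\}\subseteq D[x,y]^*,\qquad L[x,y]=F_y .$$

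**Theorem 2.** *If $[x,y]$ is crown-free, then $z\mapsto F_z$ is an isomorphism from $[x,y]$ onto the face lattice of $L[x,y]$.*

This implies Theorem 1, since a polytope whose face lattice has length $n$ has dimension $n-1$. We allow $x=y$, in which case the polytope is empty and has dimension $-1$.

**Lemma 3.** *If $\lambda_{x,a}(f)=0$ for all atoms $a$ of $[x,z]$, then $f$ is constant on $[x,z]$. Consequently, $\lambda_{u,v}$ lies in the affine hull of $F_z$ for every cover $u\lessdot v$ in $[x,z]$, and $\dim D[x,y]=\dim L[x,y]+1$.*

*Proof.* An element $w\in[x,z]$ of rank at least two covers two elements of $[x,z]$. By induction, $f$ equals $f(x)$ at both. So $f(w)-f(x)$ is parallel to two independent labels and is zero. The consequences follow by linear duality, since every $\lambda_{u,v}$ takes the value $1$ on the drawing $w\mapsto w\rho$. ∎

The next lemma passes the hypothesis down the induction. It is a quick consequence of Brenti's criterion [Br, Theorem 6.3], but we prove it directly in Section 5.

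**Lemma 4.** *Let $x\le y$ be low.*

*(a) If $[x,sy]$ is crown-free, then $sx\not\le y$.*

*(b) If $[sx,sy]$ is crown-free, then $[sx,y]$ contains no pair and $[x,y]$ is crown-free.*

For low $x\le y$, call a drawing $f$ of $[x,sy]$ *symmetric* if there is a number $k$ such that
$$f(sw)=sf(w)+k\alpha\quad\text{for all }w.\tag{1}$$
The symmetric drawings form a vector space containing the constants. On this space,
$$\lambda_{su,sv}=\lambda_{u,v}\quad\text{whenever }u\lessdot v\text{ are both low}.\tag{2}$$

**Lemma 5.** *Let $x\le y$ be low, and suppose that $[sx,y]$, which may be empty, contains no pair. Let $I$ be $[x,y]$ or $[sx,sy]$. Then every drawing $f$ of $I$ extends to a symmetric drawing of $[x,sy]$. The extension is unique if $sx\le y$.*

*Proof.* For each pair $\{z,sz\}\subseteq I$ with $z$ low, we have $f(sz)-sf(z)=k_z\alpha$ for some number $k_z$. If $u\lessdot v$ are the low elements of two such pairs, then
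$$(k_v-k_u)\,\alpha=\bigl(\lambda_{su,sv}(f)-\lambda_{u,v}(f)\bigr)\,s(v\rho-u\rho).$$
The label of $u\lessdot v$ is not $\alpha$, so $k_u=k_v$.

Now let $\{z,sz\}\subseteq I$ with $z$ low. If $I=[x,y]$, then $z\not\ge sx$ by hypothesis. So all elements of $[x,z]$ are low, their pairs lie in $I$, and $k_z=k_x$. If $I=[sx,sy]$, then $sz\not\le y$, and the same argument on $[z,y]$ gives $k_z=k_y$. Thus all $k_z$ equal one number $k$. If $sx\le y$, then $I$ contains a pair, so $k$ is determined. If $I$ contains no pair, take $k=0$.

The map $\xi\mapsto s\xi+k\alpha$ is an involution, and $I$ meets every pair in $[x,sy]$. So (1) extends $f$ uniquely to a map on $[x,sy]$. This map is a drawing. A cover from low to high is a pair, and (1) makes it parallel to $\alpha$. A cover from high to low lies in $[sx,y]\subseteq I$. Every other cover lies in $I$ or is the image under $s$ of a cover in $I$. ∎

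**Lemma 6.** *Let $q$ be a vertex of a polytope $P$. Let $h$ be an affine function with $h(q)<0$ and $h\ge0$ at every neighbour of $q$.*

*(a) We have $h\ge0$ at every vertex other than $q$.*

*(b) If $h\le0$ on a face $F$, then $h\le0$ on some face containing both $F$ and $q$.*

*Proof.* Let $K\supseteq P$ be the cone with apex $q$ spanned by the edges at $q$. Each of these edges meets $H=\{h=0\}$. So $K\cap\{h\le0\}$ is a pyramid with apex $q$ contained in $P$, and hence it equals $P\cap\{h\le0\}$.

Let $F$ be a nonempty face of $P$ with $q\notin F$ and $h\le0$ on $F$. Then $F$ is a face of the base $K\cap H$ of this pyramid. Taking $F$ to be a vertex gives (a). It also follows that $F=G\cap H$ for a face $G\ni q$ of $P$. If $h$ were positive somewhere on $G$, then $F$ would meet the relative interior of $G$, forcing $F=G\ni q$. This gives (b), whose remaining cases are trivial. ∎

## 4. Proof of Theorem 2

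Let $I$ be a crown-free interval. We induct on the length of its top element, length zero being trivial.

Choose $s$ so that the top element is high. Then $I$ is $[x,sy]$ or $[sx,sy]$ for some low $x\le y$. The interval $[x,y]$ is crown-free, as a subinterval in the first case and by Lemma 4(b) in the second. By induction, $P=L[x,y]$ has face lattice $[x,y]$. From now on, $F_z$ denotes the face of $P$ indexed by $z$.

### Case 1: $sx\not\le y$. The same polytope, or a pyramid.

All elements of $[x,y]$ are low. Hence $[sx,sy]=s[x,y]\cong[x,y]$ and $[x,sy]\cong[x,y]\times\{0<1\}$.

Suppose $I=[sx,sy]$. Sending $f$ to $w\mapsto sf(sw)$ identifies $D[x,y]$ with $D(I)$, and $\lambda_{x,a}$ with $\lambda_{sx,sa}$. So the theorem holds for $I$.

Suppose $I=[x,sy]$. By Lemma 5, restriction $D(I)\to D[x,y]$ is onto, so its transpose embeds $P$ in $D(I)^*$. Then $L(I)$ is the convex hull of $P$ and $\lambda_{x,sx}$. The drawing equal to $0$ on low elements and $\alpha$ on high elements is annihilated by $P$ but not by $\lambda_{x,sx}$. So $L(I)$ is a pyramid over $P$. Its faces $F_z$ and $\operatorname{conv}(F_z\cup\{\lambda_{x,sx}\})$ correspond to $z$ and $sz$, as required.

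### Case 2: $sx\le y$. A vertex cut.

By Lemma 4, we have $I=[sx,sy]$, and $[sx,y]$ contains no pair. By Lemma 5, we may identify both $D[x,y]$ and $D(I)$ with the space of symmetric drawings modulo constants. We show that $L(I)$ is obtained from $P$ by cutting off the vertex $q=\lambda_{x,sx}$.

**Step 1: the hyperplane.** The induction hypothesis also applies to $[sx,y]$, so Lemma 3 gives $\dim D[x,y]>\dim D[sx,y]$. Hence some nonconstant symmetric drawing $g$ vanishes on $[sx,y]$. By (1), $g(x)=k\alpha$. Define a linear function $h$ on $D[x,y]^*$ by $h(\lambda)=\lambda(g)$.

Each neighbour $\lambda_{x,a}$ of $q$ comes from a diamond $\{x,sx,a,z\}$ in $[x,y]$, and $a$ is low. Let $\beta\neq\alpha$ and $\gamma$ be the labels of $x\lessdot a$ and $a\lessdot z$. Following $g$ along these two covers gives
$$0=g(z)=k\alpha+\mu\beta+\nu\gamma,\tag{3}$$
where $\mu,\nu\in\mathbb R$ and $\mu$ has the sign of $h(\lambda_{x,a})$.

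If $k=0$, then $h(q)=0$, and $\mu=0$ for every neighbour. So $h$ vanishes on $P$, and $g$ is constant by Lemma 3, a contradiction. We may therefore rescale so that $k=1$. Then $g(sx)-g(x)=-\alpha$, so $h(q)<0$.

Suppose $\mu<0$. If $\nu\le0$, then $\alpha=|\mu|\beta+|\nu|\gamma$, which is impossible because $\alpha$ is simple and $\beta\ne\alpha$. If $\nu>0$, apply $a^{-1}$ to (3). Since $a^{-1}\alpha>0$, $a^{-1}\beta<0$ and $a^{-1}\gamma>0$, a positive combination of positive roots vanishes, which is also impossible.

Thus $h\ge0$ at every neighbour of $q$, and Lemma 6 applies.

**Step 2: the signs.** For $z\in[x,y]$, we claim that
$$\begin{aligned}h\text{ is negative somewhere on }F_z&\iff z\ge sx,\\ h\text{ is positive somewhere on }F_z&\iff sz\not\le y.\end{aligned}\tag{4}$$

The first line is Lemma 6(a). For the second, suppose $sz\le y$. Every atom $a\ne sx$ of $[x,z]$ satisfies $sa\le\overline z\le y$, so (2) gives $h(\lambda_{x,a})=\lambda_{sx,sa}(g)=0$. Hence $h\le0$ on $F_z$.

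Conversely, suppose $h\le0$ on $F_z$. By Lemma 6(b), $h\le0$ on $F_w$ for some $w\in[sx,y]$ with $w\ge z$. It suffices to show that $w$ is high, for then $sz\le w\le y$.

Suppose $w$ is low, and let $b$ be an atom of $[sx,sw]$. If $b$ is low, then $b\le y$, so $\lambda_{sx,b}(g)=0$. If $b$ is high, then $b=sa$ for an atom $a\ne sx$ of $[x,w]$. In that case $\lambda_{sx,b}(g)=h(\lambda_{x,a})$, which is zero by Lemma 6(a) and the choice of $w$. Lemma 3 now gives $g(sw)=0$. But (1) gives $g(sw)=sg(w)+\alpha=\alpha$. This contradiction proves (4).

**Step 3: the faces.** Let $Q=P\cap\{h\ge0\}$. As for any polytope cut by a half-space, the relative interiors of the nonempty faces of $Q$ are the nonempty sets
$$\operatorname{relint}(F_z)\cap\{\operatorname{sign}h=\varepsilon\},\qquad\varepsilon\in\{0,+\}.$$
Call $(z,\varepsilon)$ the *type* of the face, and give the empty face type $(x,0)$. Inclusion of faces is the componentwise order on types, with $0<+$.

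Since $[sx,y]$ contains no pair, (4) shows that the types that occur are exactly the following. In each row $z$ is low.

| Signs of $h$ on $F_z$ | Condition | Type | Element of $I$ |
|---|---|---|---|
| positive somewhere | $sz\not\le y$ | $(z,+)$ | $sz$ |
| both positive and negative | $z\in[sx,y]$ | $(z,0)$ | $z$ |
| identically zero | $sz\in[sx,y]$ | $(z,0)$ | $sz$ |

The last column lists each element of $I$ once. So $w\mapsto(\underline w,\varepsilon(w))$ is a bijection from $I$ to the set of types, where $\varepsilon(w)=0$ if $w\le y$ and $\varepsilon(w)=+$ otherwise. It preserves order.

Conversely, suppose $\underline v\le\underline w$ and $\varepsilon(v)\le\varepsilon(w)$. Lifting gives $v\le w$, except possibly when $v$ is high and $w$ is low. In that case $w\le y$, so $v\le y$. Then $sv\not\ge sx$, because $[sx,y]$ contains no pair. Since $v$ covers $sv$, it is the join of $sv$ and $sx$ in the lattice $[x,y]$. Both lie below $w$, so again $v\le w$. Thus $I$ is isomorphic to the face lattice of $Q$.

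**Step 4: the vertices.** It remains to check that the vertex of $Q$ indexed by an atom $b$ of $I$ is $\lambda_{sx,b}$. If $b=sa$ is high, that vertex is $\lambda_{x,a}=\lambda_{sx,b}$. If $b$ is low, it is the point where the edge $F_b$ crosses $\{h=0\}$. Now $\lambda_{sx,b}$ lies on the line through $F_b$ by Lemma 3, and on $\{h=0\}$ by the choice of $g$, so it is that point.

Each face is the convex hull of its vertices. Hence $Q=L(I)$, with the faces stated in Theorem 2. ∎

**Example.** In $S_4$, take $x=e$. For $s=s_2$ and $y=s_1s_3s_2$, the cut removes a corner of the triangle $P$ and leaves the quadrilateral of $[s_2,s_2s_1s_3s_2]$. For $s=s_1$ and $y=s_2s_1s_3$, we have $s_1s_3\le y$. The cut then passes through the vertex $\lambda_{e,s_3}$ and leaves the triangle of $[s_1,s_1s_2s_1s_3]$.

## 5. A direct proof of Lemma 4

This section uses only Section 2. We first prove two known facts about labels (compare [D1, D3]).

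**(i) The labels of a 2-crown lie in one plane.** Let $\beta,\gamma$ be the labels along one side of a diamond $[u,v]$. They are independent, so the fixed space of $vu^{-1}=s_\gamma s_\beta$ is $\{\beta,\gamma\}^\perp$. By nondegeneracy, both sides of the diamond span the same plane. In a 2-crown, the two lower diamonds share their bottom covers, so they have the same plane. It contains the labels of the bottom covers of an upper diamond, and hence all the labels.

**(ii) Three covers with the same top element $v$ have independent labels.** Put $N(w)=\{\beta>0:w^{-1}\beta<0\}$. The three labels lie in $N(v)$. If they are dependent, then one is a positive combination of the others, say $\gamma=m\beta+m'\beta'$.

Let $u=s_\gamma v\lessdot v$. For a reduced word $v=s_1\cdots s_n$, the elements of $N(v)$ are the roots $s_1\cdots s_{i-1}\alpha_{s_i}$. Deleting the letter corresponding to $\gamma$ gives a reduced word for $u$. Hence $N(u)$ contains $\beta$ or $s_\gamma\beta$, and likewise for $\beta'$.

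Since $1=m(\beta,\gamma)+m'(\beta',\gamma)$, we may assume $2m(\beta,\gamma)\ge1$. Then the root $-s_\gamma\beta=2(\beta,\gamma)\gamma-\beta$ is a nonnegative combination of $\beta$ and $\beta'$, so it lies in $N(v)$. Thus $s_\gamma\beta<0$ and $u^{-1}\beta=v^{-1}s_\gamma\beta>0$. Neither $s_\gamma\beta$ nor $\beta$ lies in $N(u)$, a contradiction.

*Proof of Lemma 4(a).* If $sx\le y$, then a saturated chain from $sx$ to $y$ contains a cover $su\lessdot v$ with $u$ and $v$ low. The fourth element of the diamond $[u,v]$ is also low. So $[u,sv]$ consists of three pairs and is a 2-crown in $[x,sy]$. ∎

*Proof of Lemma 4(b).* If $\{z,sz\}\subseteq[sx,y]$ with $z$ low, then (a) gives a 2-crown in $[z,sy]\subseteq[sx,sy]$. So there is no such pair.

Suppose $[u,v]\subseteq[x,y]$ is a 2-crown, with coatoms $c$ and $d$. Then $u$ is low, since otherwise $[u,v]\subseteq[sx,sy]$. Also $v$ is low. Otherwise $su$ is an atom and $sv$ a coatom of the crown, so $sx\le su\le sv<v\le y$, giving a pair in $[sx,y]$.

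Hence $[su,sv]\subseteq[sx,sy]$ has length three. By the diamond property it has equally many atoms and coatoms, at least two of each. It is not a 2-crown, so it has at least three coatoms. By lifting, the only candidates are $v$, $sc$ and $sd$, so all three are coatoms.

In particular $su\le v$, so $\alpha$ is a label of $[u,v]$. The plane given by (i) therefore contains $\alpha$ and is stable under $s$. It then contains the labels of all three covers $v,sc,sd\lessdot sv$, contradicting (ii). ∎
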